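\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\const}{\mathrm{const}}

\title[Hypergeometric orthogonal polynomials: a short proof]{A short proof of the classification of hypergeometric families of orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

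\begin{document}

\begin{abstract}
Bernstein, Gourevitch and Sahi gave a precise meaning to the notion of a hypergeometric family of polynomials. They proved that the quasi-orthogonal families of this kind fall into ten types, eight from the Askey scheme and two related to Lommel polynomials. Their proof attaches to each family a module over a difference algebra, applies Ore's classification of such modules, and then bounds degrees by a case analysis.

We give a short elementary proof, which works directly over any field of characteristic zero. Following a single pole through the three-term recurrence shows that the numerator of the coefficient ratio has the form $p(k-n)q(k+n)$. Three power sums then determine the possible $p$ and $q$.
\end{abstract}
\maketitle

\section{Introduction}

The polynomials of the Askey scheme are terminating hypergeometric series in which the degree appears as a parameter. Bernstein, Gourevitch and Sahi \cite{BGS} turned this feature into a definition, that of an \emph{HG-family}. They classified the quasi-orthogonal HG-families without assuming that these satisfy any differential or difference equation.

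The purpose of this paper is to simplify their proof. We do two things.
\begin{enumerate}[(i)]
\item We prove the main theorem of \cite{BGS}, Theorem \ref{thm:main} below, using only unique factorization and formal power series. This takes up \S\S\ref{sec:prel}--\ref{sec:PfMain}.
\item As a supplement, we read off from the same argument the converse statement, and with it the list of ten types and the exact ranges of their parameters.
\end{enumerate}
Throughout, $\kk$ is a field of characteristic zero.

\subsection{HG-families}

A \emph{family} is a sequence $(P_n)_{n\ge0}$ in $\kk[z]$ with $P_n$ monic of degree $n$. A polynomial $R\in\kk[s]$ defines the \emph{Newtonian basis} $\Phi_k=\prod_{j=0}^{k-1}(z+R(j))$ of $\kk[z]$. We expand
$$P_n=\sum_{k=0}^n c(n,k)\Phi_k,$$
so that $c(n,n)=1$, and we put $c(n,k)=0$ unless $0\le k\le n$.

\begin{defn}[\cite{BGS}]
Let $N\in\kk[u,s]$ and $0\ne D\in\kk[s]$ be coprime, and let $f=N/D$. The family is an \emph{HG-family defined by the pair} $(R,f)$ if
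\begin{equation}\label{=ND}
D(k)\,c(n,k+1)=N(n,k)\,c(n,k)\qquad\text{for all }n,k\in\Z.
\end{equation}
A family is \emph{quasi-orthogonal} if there is a linear functional $M$ on $\kk[z]$ such that $M(P_iP_j)=0$ exactly when $i\ne j$.
\end{defn}

Families that are orthogonal with respect to a positive measure on the real line are a special case.

\subsection{Main results}

\begin{introthm}[{\cite[Theorem A]{BGS}; see \S\ref{sec:PfMain} below}]\label{thm:main}
If $(R,f)$ defines a quasi-orthogonal HG-family, then one of the following holds.
\begin{enumerate}[(a)]
\item\label{it:W} $\deg R\le2$, and for some polynomials $q,v$ of degree at most $1$,
$$f(u,s)=\frac{(s-u)\,q(s+u)}{s\,q(s)\,[R(s+1)-R(0)]+(s+1)v(s)}.$$
\item\label{it:E} $R$ is constant, and for some $c,\lambda\in\kk$,
$$f(u,s)=\lambda\,\frac{(s-u)(s-u+1-c)(s+u+1)(s+u+c)}{(s+1/2)(s+1)}.$$
\item\label{it:F} $R$ is constant, and for some $c,\lambda\in\kk$,
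$$f(u,s)=\lambda\,\frac{(s-u)(s-u+1-c)(s+u+2)(s+u+c+1)}{(s+1)(s+3/2)}.$$
\end{enumerate}
\end{introthm}

To state the converse, normalize $q$ to be monic in case \eqref{it:W} and write the denominator as $(s+1)w(s)$. Let $R_2$ be the coefficient of $s^2$ in $R$, and $v_1$ the coefficient of $s$ in $v$.

\begin{introthm}[See \S\ref{sec:conv} below]\label{thm:conv}
A pair $(R,f)$ from Theorem \ref{thm:main}, with $f\ne0$, defines a quasi-orthogonal HG-family if and only if
\begin{enumerate}[(i)]
\item in case \eqref{it:W} with $q=1$: \ $w(n-1)(R_2n+v_1)\ne0$ for all $n\ge1$;
\item in case \eqref{it:W} with $q(t)=t+a$: \ $a\notin\Z_{<0}$, and $w(n-1)w(-a-n)\ne0$ for all $n\ge1$;
\item in cases \eqref{it:E} and \eqref{it:F}: \ $c\notin\Z_{\le0}$.
\end{enumerate}
\end{introthm}

\subsection{Background and related results}

The classical characterizations, going back to Bochner \cite{Bo} and Hahn \cite{Ha}, start from an eigenvalue equation; see \cite{KLS}. Vinet and Zhedanov \cite{VZ} and Verde-Star \cite{VS1,VS2} work in Newtonian bases, but they also start from an operator, which is bidiagonal in that basis.

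The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{BGS}. It shows that the coefficients generate a one-dimensional module over an algebra of shift operators. It then uses Ore's theorem \cite{Ore} to realize the generator as a product of an exponential, gamma functions and a rational function. After that it bounds the degrees case by case and removes the rational factor. Fields other than $\C$ are treated by a separate reduction. That route also gives a structure theorem for families in which $D$ may depend on $u$ \cite[Theorem D]{BGS}, which we do not treat.

We keep several ideas from \cite{BGS}. The equations of Proposition \ref{prop:h} and, with an additional factor, the identity \eqref{=key} appear in \cite[\S\S3--5]{BGS}, and our \S\ref{sec:eq} is a direct version of their argument for one-dimensionality. The observation that a pole must occur in two terms of the recurrence is applied to the gamma factors in \cite[\S4]{BGS}, and the quadratics $p,q$ are centered in \cite[\S5]{BGS}. Following an extreme pole under shifts is a standard device for difference equations \cite{Ab}, and Lemma \ref{lem:inv} is a standard ingredient of Ore's theorem (cf.\ \cite{AP}). Our contribution is the proof of Proposition \ref{prop:fact}, which replaces Ore's theorem and the analysis of the rational factor, and Lemma \ref{lem:power}, which replaces the case analysis.

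\subsection{Relation to classical families}

Theorems \ref{thm:main} and \ref{thm:conv} give the ten types of \cite[Theorem E]{BGS}.

\begin{introcor}[See \S\ref{sec:conv} below]\label{cor:ten}
Up to normalization and an affine change of $z$, the quasi-orthogonal HG-families over $\C$ are exactly the following. Here $z=-x^2$, $y\ne0$, and $\Sigma=a+b+c+d$.
\end{introcor}

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
family & series & not in $\Z_{\le0}$\\ \hline
Jacobi & ${}_2F_1(-n,n+a;b;z)$ & $a+1,\ b,\ a+1-b$\\
Bessel & ${}_2F_0(-n,n+a;;z)$ & $a+1$\\
Laguerre & ${}_1F_1(-n;b;z)$ & $b$\\
cont.\ Hahn & ${}_3F_2(-n,n+b+c+d-1,z;c,d;1)$ & $c,\ d,\ b+c,\ b+d,\ b+c+d$\\
Meixner & ${}_2F_1(-n,z;b;y)$, \ $y\ne1$ & $b$\\
Charlier & ${}_2F_0(-n,z;;y)$ & \\
Wilson & ${}_4F_3(-n,n+\Sigma-1,a+x,a-x;a+b,a+c,a+d;1)$ & $\Sigma$, sums of two of $a,b,c,d$\\
cont.\ dual Hahn & ${}_3F_2(-n,a+x,a-x;a+b,a+c;1)$ & $a+b,\ a+c,\ b+c$\\
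$E^{(c)}$ & ${}_4F_1(-n,1-n-c,n+1,n+c;1/2;z)$ & $c$\\
$F^{(c)}$ & ${}_4F_1(-n,1-n-c,n+2,n+c+1;3/2;z)$ & $c$\\ \hline
\end{tabular}
\end{center}

\begin{rem}
For the continuous Hahn family, the statement in \cite{BGS} also excludes $c+d\in\Z_{\le0}$. This is not needed, and the proof in \cite[\S8]{BGS} arrives at the five conditions above.
\end{rem}

\subsection{Main ideas of the proof}

Two consecutive instances of the three-term recurrence form a $2\times2$ linear system. Solving it shows that $c(n+1,k)/c(n,k)$ is a rational function.

Next we fix an irreducible factor $\pi$ of $N$ and record, for each $i$, the largest $j=\kappa(i)$ such that $\pi$ divides $N(u+i,s+j)$. Poles must cancel in the recurrence, so the maximum of $\kappa(i-1),\ \kappa(i)+1,\ \kappa(i+1)$ is attained at least twice. This forces the graph of $\kappa$ to contain a ray of slope $\pm1$, and hence $N=p(s-u)q(s+u)$.

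The recurrence is now a single polynomial identity. If $\deg p,\deg q\le1$, its degree in $s$ gives case \eqref{it:W}. Otherwise we reduce it modulo $p$ and take a logarithm at $u=\infty$. The first three coefficients give cases \eqref{it:E} and \eqref{it:F}.

\subsection{Structure of the paper}

In \S\ref{sec:prel} we recall the recurrence. The three steps above are carried out in \S\S\ref{sec:eq}, \ref{sec:fact} and \ref{sec:class}, and are combined in \S\ref{sec:PfMain}. In \S\ref{sec:conv} we prove Theorem \ref{thm:conv} and Corollary \ref{cor:ten}; that section is not used in the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

\begin{thm}[{Gauss--Favard, see \cite[Ch.~I, \S4]{Chi}}]\label{thm:Fav}
A family is quasi-orthogonal if and only if it satisfies
$$zP_n=P_{n+1}+\alpha_nP_n+\beta_nP_{n-1}\qquad(n\ge0,\ P_{-1}=0)$$
with scalars $\alpha_n,\beta_n$ such that $\beta_n\ne0$ for all $n\ge1$.
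\end{thm}

The usual proof is linear algebra and is valid over $\kk$. Our $\beta_n$ is denoted $\beta_{n-1}$ in \cite{BGS}. Since $z\Phi_k=\Phi_{k+1}-R(k)\Phi_k$, the recurrence is equivalent to
\begin{equation}\label{=rec}
c(n+1,k)+(\alpha_n+R(k))\,c(n,k)+\beta_n\,c(n-1,k)=c(n,k-1).
\end{equation}
The cases $k=n$ and $k=n-1$ read
\begin{equation}\label{=ab}
\begin{aligned}
\alpha_n&=c(n,n-1)-c(n+1,n)-R(n),\\
\beta_n&=c(n,n-2)-c(n+1,n-1)-(\alpha_n+R(n-1))\,c(n,n-1).
\end{aligned}
\end{equation}
For an HG-family, \eqref{=ND} with $k=n\ge 0$ and with $(n,k)=(0,-1)$ gives
\begin{equation}\label{=bd}
N(u,u)=0,\qquad D(-1)=0.
\end{equation}

\begin{lemma}\label{lem:inv}
Let $\pi\in\kk[u,s]$ and $(0,0)\ne(i,j)\in\Z^2$. If $\pi(u+i,s+j)$ is proportional to $\pi(u,s)$, then $\pi$ is a polynomial in $ju-is$.
\end{lemma}
\begin{proof}
The two polynomials have the same top-degree part, so they are equal. Hence $\pi(u+xi,s+xj)-\pi(u,s)$ vanishes for all $x\in\Z$, and so identically in $x$.
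\end{proof}

Similarly, a rational function that is periodic in one of its variables does not depend on that variable.

\section{From quasi-orthogonal HG-families to functional equations}\label{sec:eq}

In this section and the next, $(R,f)$ defines a quasi-orthogonal HG-family.

\begin{prop}\label{prop:h}
There exist $\alpha,\beta\in\kk(u)$ and $h\in\kk(u,s)$, with $\beta\ne0$ and $h\ne0$, such that
\begin{gather}
\frac{h(u,s+1)}{h(u,s)}=\frac{N(u+1,s)}{N(u,s)},\label{=comp}\\
h(u,s)+\frac{\beta(u)}{h(u-1,s)}+\alpha(u)+R(s)=\frac{D(s-1)}{N(u,s-1)}.\label{=3t}
\end{gather}
\end{prop}

\begin{proof}
Choose $k_0\ge0$ such that $D(k)\ne0$ for all $k\ge k_0$. By \eqref{=ND},
\begin{equation}\label{=prod}
c(n,k)\prod_{j=k}^{n-1}f(n,j)=1\qquad\text{for }n\ge k\ge k_0 .
\end{equation}
So $N\neq 0$, and $c(n,k)\ne0$ in this range. Moreover, for large $n$ both $c(n,n-1)$ and $c(n,n-2)$ are given by rational functions of $n$. By \eqref{=ab}, after increasing $k_0$ we have $\alpha_n=\alpha(n)$ and $\beta_n=\beta(n)$ for $n\ge k_0$, with $\alpha,\beta\in\kk(u)$. Here $\beta\ne0$ because $\beta_n\ne0$.

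Put $G(u,s)=f(u,s-1)^{-1}-\alpha(u)-R(s)$. For $(n,k)$ in the sector $k_0<k<n-1$, let
$$X=\frac{c(n+1,k)}{c(n,k)},\qquad Y=\beta(n)\,\frac{c(n-1,k)}{c(n,k)}.$$
Dividing \eqref{=rec} at $(n,k)$ and at $(n,k+1)$ by $c(n,k)$, we get
$$X+Y=G(n,k),\qquad f(n+1,k)X+f(n-1,k)Y=f(n,k)\,G(n,k+1).$$
The determinant $f(u-1,s)-f(u+1,s)$ is a non-zero rational function, since $N$ depends on $u$ by \eqref{=bd}. Hence there is $h\in\kk(u,s)$ such that $X=h(n,k)$ at all points of the sector off some algebraic curve. The sector remains Zariski dense when finitely many curves are removed. Therefore $h\ne0$, the equation $X+Y=G(n,k)$ gives \eqref{=3t}, and computing $c(n+1,k+1)/c(n,k)$ in two ways gives \eqref{=comp}.
\end{proof}

\section{Factorization of $N$}\label{sec:fact}

\begin{prop}\label{prop:fact}
There exist $p,q\in\kk[t]$ such that $N(u,s)=p(s-u)\,q(s+u)$.
\end{prop}

\begin{proof}
The left side of \eqref{=comp} tends to $1$ as $s\to\infty$. So the leading coefficient of $N$ with respect to $s$ is periodic in $u$, hence constant. Thus every irreducible factor of $N$ involves $s$. Let $\pi$ be such a factor. We must show that $\pi$ is a polynomial in $s-u$ or in $s+u$.

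For $0\ne g\in\kk(u,s)$ write
$$g[i,j]=\ord_\pi\, g(u+i,s+j).$$
The translates of $\pi$ in the variable $s$ are pairwise non-proportional by Lemma \ref{lem:inv}. So for fixed $i$ we have $g[i,j]=0$ for all but finitely many $j$. By \eqref{=comp}, $h[i,l]-h[i,l+1]=N[i,l]-N[i+1,l]$, and summing gives
\begin{equation}\label{=sum}
h[i,j]=\sum_{l\ge j}\bigl(N[i,l]-N[i+1,l]\bigr).
\end{equation}
Let $\kappa(i)$ be the largest $j$ with $N[i,j]>0$, or $-\infty$ if there is none. Then $\kappa(0)\ge 0$.

\smallskip
\emph{Claim. If $\kappa(i)$ is finite, then the maximum of $\kappa(i-1),\ \kappa(i)+1,\ \kappa(i+1)$ is attained at least twice.}
\smallskip

Let $j$ be this maximum. Since $N$ is a polynomial, $N[i,l]=0$ for $l\ge j$ and $N[i\pm1,l]=0$ for $l>j$. So \eqref{=sum} gives
$$h[i,j]=-N[i+1,j],\qquad h[i-1,j]=N[i-1,j].$$
Substitute $(u+i,s+j)$ for $(u,s)$ in \eqref{=3t} and look for poles along $\pi$. As $\pi$ involves $s$, the function $\beta$ has neither a zero nor a pole there, and $\alpha+R$ has no pole. Hence:
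\begin{itemize}
\item the first term has a pole if and only if $\kappa(i+1)=j$;
\item the second term has a pole if and only if $\kappa(i-1)=j$;
\item the right side has a pole if and only if $\kappa(i)+1=j$, because $N$ and $D$ are coprime.
\end{itemize}
At least one of the three has a pole, and a pole cannot occur in only one of them. This proves the claim.

By the claim at $0$, there is a sign $\eps=\pm1$ with $\kappa(\eps)>\kappa(0)$. Whenever $\kappa(i)>\kappa(i-\eps)$, the claim at $i$ forces $\kappa(i+\eps)=\kappa(i)+1$. By induction there is $j_0$ such that $\kappa(\eps m)=j_0+m$ for all $m\ge1$. In other words, all the polynomials $\pi(u-\eps m,\,s-j_0-m)$, $m\ge1$, divide $N$. Two of them must be proportional, so $\pi$ is a polynomial in $s-\eps u$ by Lemma \ref{lem:inv}.
\end{proof}

Put $\hat p(t)=p(t)p(t+1)$ and $\hat q(t)=q(t)q(t+1)$.

\begin{cor}\label{cor:key}
There exist non-zero $\sigma,\tau\in\kk(u)$ such that
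\begin{equation}\label{=key}
D(s)=\sigma(u)\,\hat q(s+u)+\tau(u)\,\hat p(s-u)+\bigl(\alpha(u)+R(s+1)\bigr)\,p(s-u)\,q(s+u).
\end{equation}
\end{cor}
\begin{proof}
By \eqref{=comp}, the function $h(u,s)\,p(s-u-1)/q(s+u)$ is periodic in $s$. Hence
\begin{equation}\label{=h}
h(u,s)=\sigma(u)\,\frac{q(s+u)}{p(s-u-1)}
\end{equation}
for some non-zero $\sigma\in\kk(u)$. Put $\tau(u)=\beta(u)/\sigma(u-1)$. Now replace $s$ by $s+1$ in \eqref{=3t} and multiply by $N(u,s)$.
\end{proof}

\section{Classification of $R$, $D$, $p$ and $q$}\label{sec:class}

In this section we study the identity \eqref{=key} on its own, with $p,q,\sigma,\tau$ non-zero and $D$ non-constant. We may and do assume that $\kk$ is algebraically closed. The form of \eqref{=key} is preserved by translations of $u$ and $s$. It is also preserved by $u\mapsto-u$, which exchanges $p$ and $q$ and does not change $D$ and $R$. We call the latter \emph{the symmetry}. We write $\doteq$ for equality up to a non-zero constant factor.

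\begin{prop}\label{prop:quad}
Suppose that $\deg p\ge2$ or $\deg q\ge2$. Then $R$ is constant, $\deg p=\deg q=2$, and for some $s_0\in\kk$,
$$D(s)\doteq(s-s_0)(s-s_0+\tfrac12),\qquad q(t)\doteq p(2s_0-t).$$
\end{prop}

The proof rests on the following lemma.

\begin{lemma}\label{lem:power}
Let $\xi$ run over the roots of $D$ and $\gamma$ over the roots of $\hat q$, with multiplicities. For every $m\ge1$ the polynomial
$$\psi_m(t)=\sum_\xi(2t-2\xi)^m-\sum_\gamma(t-\gamma)^m$$
is congruent to a constant modulo $p(t)$.
\end{lemma}
\begin{proof}
We may assume $\deg p\ge1$. Let $B=\kk[t]/(p)$. Substituting $s=u+t$ in \eqref{=key} gives
$$D(u+t)\equiv\sigma(u)\,\hat q(2u+t)\pmod{p(t)}.$$
Expand in powers of $u^{-1}$, that is, in the ring $B((u^{-1}))$. We see that the series
$$\prod_\xi\Bigl(1+\frac{2t-2\xi}{2u}\Bigr)\Big/\prod_\gamma\Bigl(1+\frac{t-\gamma}{2u}\Bigr)\ \in\ 1+u^{-1}B[[u^{-1}]]$$
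equals $\sigma(u)$ times a constant and a power of $u$. So its coefficients lie in $\kk\subset B$, and the same holds for its formal logarithm. The coefficient of $(2u)^{-m}$ in the logarithm is $(-1)^{m-1}\psi_m(t)/m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quad}]
By the symmetry we may assume $\deg p\ge2$. Let $d=\deg D\ge1$.

\emph{The degrees.} We have $\psi_1=2(d-\deg q)\,t+\const$, so the lemma gives $\deg q=d$. Then $\psi_2$ has leading term $(4d-2d)t^2\ne0$, so the lemma gives $\deg p=2$.

Suppose that $d=1$. In \eqref{=key} the term $\tau\hat p$ has degree $4$ in $s$, and the only other term that can reach this degree is $R(s+1)pq$. The leading coefficient of the latter does not involve $u$, so $\tau$ is a constant. Substituting $s=t_0-u$, where $q(t_0)=0$, we obtain $D(t_0-u)=\tau\,\hat p(t_0-2u)$. This is absurd, since the two sides have degrees $1$ and $4$.

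Hence $\deg q=d\ge2$, and the symmetry gives $\deg q=d=2$. All the terms of \eqref{=key} other than $R(s+1)pq$ now have degree at most $4$ in $s$. So $R$ is constant.

\emph{The roots.} Translate $u$ and $s$ so that $p\doteq t^2-a^2$ and $q\doteq t^2-b^2$. The roots of $\hat q$ are then $-\frac12\pm\frac12\pm b$. Write the roots of $D$ as $(e\pm r)/2$. We have
$$\psi_2=2(2t-e)^2-4(t+\tfrac12)^2+\const=4t^2-(8e+4)\,t+\const,$$
so the lemma gives $e=-\frac12$. Next,
\begin{align*}
\psi_3&=2(2t+\tfrac12)^3+6r^2(2t+\tfrac12)-4(t+\tfrac12)^3-12(b^2+\tfrac14)(t+\tfrac12)\\
&=12t^3+6t^2+12\,(r^2-b^2-\tfrac14)\,t+\const.
\end{align*}
Reducing modulo $t^2-a^2$, we get $a^2+r^2=b^2+\frac14$. By the symmetry, also $b^2+r^2=a^2+\frac14$. Hence $a^2=b^2$ and $r^2=\frac14$, that is,
$$D(s)\doteq s(s+\tfrac12),\qquad q(t)\doteq p(-t).$$
Undoing the translations gives the proposition, with $s_0$ the amount by which $s$ was translated.
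\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:PfMain}

By Proposition \ref{prop:fact} and Corollary \ref{cor:key}, we have $f=p(s-u)q(s+u)/D(s)$, and \eqref{=key} holds. By \eqref{=bd}, $p(0)=0$ and $D(-1)=0$.

\smallskip
\emph{Case 1: $\deg p\le1$ and $\deg q\le1$.} Moving a constant into $q$, we may take $p(t)=t$. Then
\begin{equation}\label{=sep}
p(s-u)\,q(s+u)=s\,q(s)-u\,q(u).
\end{equation}
Put $\rho(s)=R(s+1)-R(0)$. The polynomials $\hat q(s+u)$, $\hat p(s-u)$ and \eqref{=sep} have degree at most $2$ in $s$. By \eqref{=key}, the same is true of
$$\bigl[D(s)-s\,q(s)\rho(s)\bigr]+u\,q(u)\,\rho(s).$$
Since $1$ and $u\,q(u)$ are linearly independent over $\kk$, both $\rho$ and $D-s\,q\rho$ have degree at most $2$. Thus $\deg R\le2$. Also $D-s\,q\rho$ vanishes at $s=-1$, so it equals $(s+1)v(s)$ with $\deg v\le1$. This is case \eqref{it:W}.

\smallskip
\emph{Case 2: $\deg p\ge2$ or $\deg q\ge2$.} Apply Proposition \ref{prop:quad} over the algebraic closure of $\kk$. Then $R$ is constant, and $p\doteq t(t+1-c)$ for some $c\in\kk$. Since $D(-1)=0$, either $s_0=-\frac12$ or $s_0=-1$. If $s_0=-\frac12$, then
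$$D\doteq(s+\tfrac12)(s+1),\qquad q\doteq p(-1-t)\doteq(t+1)(t+c),$$
which is case \eqref{it:E}. If $s_0=-1$, then
$$D\doteq(s+1)(s+\tfrac32),\qquad q\doteq p(-2-t)\doteq(t+2)(t+c+1),$$
which is case \eqref{it:F}. \qed

\section{Proof of Theorem \ref{thm:conv} and Corollary \ref{cor:ten}}\label{sec:conv}

\subsection{Proof of Theorem \ref{thm:conv}}

Write $N=p(s-u)q(s+u)$ and $D=(s+1)w(s)$; these are coprime. In case \eqref{it:W} we take $p=t$. In cases \eqref{it:E} and \eqref{it:F} we put $\delta=0$ and $\delta=1$ respectively, and take
$$p=t(t+1-c),\quad q=(t+1+\delta)(t+c+\delta),\quad 4\lambda D=(2s+1+\delta)(2s+2+\delta).$$
Consider the condition
\begin{equation}\label{=N0}
N(n,k)\ne0\qquad\text{for all integers }n>k\ge0.
\end{equation}
It is automatic in (i), means $a\notin\Z_{<0}$ in (ii), and means $c\notin\Z_{\le0}$ in (iii).

\smallskip
\emph{Step 1: condition \eqref{=N0} is necessary.} Suppose that the pair defines a quasi-orthogonal family and that $D(k)=0$ for some $k\ge0$. Iterating \eqref{=ND} gives $c(n,0)N(n,0)\cdots N(n,k)=0$, so $c(n,0)=0$ for all large $n$. Descending induction, using \eqref{=rec} with second index $0$, gives $c(0,0)=0$, a contradiction. So \eqref{=prod} holds with $k_0=0$, and \eqref{=N0} follows.

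Conversely, under \eqref{=N0} the pair defines exactly one family, namely
\begin{equation}\label{=c}
c(n,k)=\prod_{j=k}^{n-1}\frac{D(j)}{N(n,j)}\qquad(0\le k\le n).
\end{equation}
It remains to show that this family satisfies a three-term recurrence, and to find $\beta_n$. In Steps 2 and 3 we treat the parameters (the coefficients of $R$ and $v$, and $a,c,\lambda$) as indeterminates.

\smallskip
\emph{Step 2: the identity \eqref{=key} holds.} Put $\sigma(u)=D(u)/\hat q(2u)$ and $\Delta=D(s)-R(s+1)N$. In case \eqref{it:W}, \eqref{=sep} shows that $\deg_s\Delta\le2$.

In (i), let $\tau=R_2u+v_1$, which is the coefficient of $s^2$ in $\Delta$. In (ii), let $\tau=D(-a-u)/\hat p(-a-2u)$. In (iii), write $\mu=2u+c+\delta$. Cancelling two linear factors gives
$$\frac{D(u+t)}{\hat q(2u+t)}=\frac1{4\lambda\mu(\mu+1)}\ \text{ if }p(t)=0,\qquad
\frac{D(t-u)}{\hat p(t-2u)}=\frac1{4\lambda\mu(\mu-1)}\ \text{ if }q(t)=0.$$
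The first value is $\sigma$, and we let $\tau$ be the second.

In each case, $\Delta-\sigma\hat q(s+u)-\tau\hat p(s-u)$ has degree at most $\deg_sN$ in $s$. It vanishes at all the zeros of $N$, and these are simple. So it equals $\alpha(u)N$ for some rational $\alpha$, which is \eqref{=key}.

\smallskip
\emph{Step 3: the recurrence.} Define $h$ by \eqref{=h} and put $\beta(u)=\sigma(u-1)\tau(u)$. Then \eqref{=comp} and \eqref{=3t} hold. We have $c(n+1,k)=h(n,k)c(n,k)$ for $0\le k\le n$. Indeed, for $k=n$ both sides equal $D(n)/N(n+1,n)$, and \eqref{=comp} gives the step from $k$ to $k-1$.

Evaluate \eqref{=3t} at $(n,k)$, where $n\ge1$ and $0\le k\le n$, and multiply by $c(n,k)$. The result is \eqref{=rec}; at the ends $k=n$ and $k=0$ one uses $p(0)=0$ and $D(-1)=0$. For $n=0$ the recurrence merely defines $\alpha_0$. Thus the recurrence holds, and in the three cases $\beta_n=\sigma(n-1)\tau(n)$ equals
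\begin{enumerate}[(i)]
\item $n\,w(n-1)\,(R_2n+v_1)$;
\smallskip
\item $-\dfrac{n+a-1}{2n+a-2}\cdot\dfrac{n\,w(n-1)\,w(-a-n)}{(2n+a-1)^2(2n+a)}$, \ where the first fraction is $1$ for $n=1$;
\smallskip
\item $\dfrac1{16\lambda^2(\mu-2)(\mu-1)^2\mu}$, \ where $\mu=2n+c+\delta$.
\end{enumerate}

\smallskip
\emph{Step 4: specialization.} At any values of the parameters that satisfy \eqref{=N0}, the expressions \eqref{=c} are regular. So are $\alpha_n$ and $\beta_n$, by \eqref{=ab}, and the denominators in the three formulas above do not vanish. Hence the recurrence and these formulas remain valid. By Theorem \ref{thm:Fav}, the family is quasi-orthogonal exactly when all the $\beta_n$ are non-zero. Together with \eqref{=N0}, this is the stated condition. \qed

\subsection{Proof of Corollary \ref{cor:ten}}

A translation of $z$ adds a constant to $R$, and a rescaling replaces $(R,f)$ by $(R/\nu,\nu f)$ for some $\nu\ne0$. So we may assume that $R$ is $0$, $s$ or $(s+a)^2$, and that $w$ is monic if $R=0$. Then $\Phi_k$ is $z^k$, $(z)_k$ or $(a+x)_k(a-x)_k$ respectively, and
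$$P_n=c(n,0)\sum_{k}\Phi_k\prod_{j<k}f(n,j)$$
is a multiple of a hypergeometric series. Cases \eqref{it:E} and \eqref{it:F} give $E^{(c)}$ and $F^{(c)}$. Case \eqref{it:W} splits as follows.
\begin{itemize}
\item If $R=0$, then $w=v$. For $\deg q=1$ we get Jacobi ($w=s+b$) and Bessel ($w=1$). For $q=1$, Theorem \ref{thm:conv} requires $v_1\ne0$, and we get Laguerre ($w=s+b$).
\item If $R=s$, then $w=s\,q(s)+v$. For $\deg q=1$, $w$ is an arbitrary monic quadratic $(s+c)(s+d)$, and writing $q=t+b+c+d-1$ we get continuous Hahn. For $q=1$ we get Meixner ($w=(s+b)/y$, $v_1=1/y-1$) and Charlier ($w=1/y$, $v_1=-1$).
\item If $R=(s+a)^2$, then $w=s\,q(s)(s+2a+1)+v$. For $\deg q=1$, write $w=(s+a+b)(s+a+c)(s+a+d)$. The coefficient of $s^2$ gives $q=t+\Sigma-1$, and we get Wilson. For $q=1$, write $w=(s+a+b)(s+a+c)$. Then $v_1=b+c-1$, and we get continuous dual Hahn.
\end{itemize}
Substituting these data in Theorem \ref{thm:conv} gives the conditions in the table. \qed

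\end{document}
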